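# A short proof that the Pauli–Fierz Hamiltonian has a ground state at zero momentum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hasler and Siebert proved that the translation-invariant Pauli–Fierz Hamiltonian at total momentum zero has a ground state, at any coupling for which a natural energy inequality holds. We give a short, self-contained proof. It uses approximate eigenvectors in place of ground states of the massive model, and it obtains the infrared bound from the Cauchy–Schwarz inequality. A brief supplement shows that the energy inequality is needed only for the massless operator.

## 1. Introduction

### The theorem

Let $\mathfrak h=L^2(\mathbb R^3\times\{1,2\})$, let $\mathcal F$ be the symmetric Fock space over $\mathfrak h$, and let $\mathcal H=\mathbb C^{2s+1}\otimes\mathcal F$ with $s\in\{0,\frac12\}$. We suppress the polarization index, and $\int dk$ includes the sum over it. The polarization vectors $\varepsilon(k)\in\mathbb R^3$ are measurable unit vectors with $\varepsilon(k)\cdot k=0$.

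The form factor $\rho$ is bounded and measurable, and vanishes for $|k|>\Lambda$. This includes the sharp cutoff $\rho=(2\pi)^{-3/2}1_{\{|k|\le\Lambda\}}$ of [HS1]. Put
$$
f(k)=\frac{\rho(k)}{\sqrt{2|k|}}\,\varepsilon(k),\qquad g(k)=-ik\wedge f(k),
$$
$$
A_j=a(f_j)+a^*(f_j),\qquad B_j=a(g_j)+a^*(g_j)\qquad(j=1,2,3).
$$
Let $N=d\Gamma(1)$, $P_f=d\Gamma(k)$ and $\omega_m(k)=\sqrt{k^2+m^2}$. Let $S$ be the vector of Pauli matrices if $s=\frac12$, and $S=0$ if $s=0$. For $e\in\mathbb R$, $m\ge0$ and $\xi\in\mathbb R^3$, define
$$
v=-P_f+eA,\qquad H_m(\xi)=\tfrac12(\xi+v)^2+eS\cdot B+d\Gamma(\omega_m),\qquad E_m(\xi)=\inf\operatorname{spec}H_m(\xi).
$$

**Theorem 1** (Hasler–Siebert [HS1, Theorem 1]). *Let $e\in\mathbb R$ and $s\in\{0,\frac12\}$. Suppose there is $m_0>0$ such that*
$$
E_m(\xi)\ge E_m(0)\qquad\text{for all }\xi\in\mathbb R^3,\ 0<m<m_0. \tag{1}
$$
*Then $E_0(0)$ is an eigenvalue of $H_0(0)$.*

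For $s=0$ and the sharp cutoff, (1) is known for every $e$ by functional integration (see [Hi, LMS] and the references in [HS1]). In that case the conclusion is unconditional.

### Earlier proofs

The spinless case at small coupling is due to Bach, Chen, Fröhlich and Sigal [BCFS]. The proof for all couplings in [HS1] follows the strategy of Griesemer, Lieb and Loss [GLL]. It has three substantial parts.

1. An HVZ-type theorem, proved by localization in Fock space, and a convexity argument show that $E_m(0)$ is an isolated eigenvalue when $m>0$.
2. Second-order analytic perturbation theory for this eigenvalue gives an infrared bound on the eigenvectors.
3. A photon derivative bound in a special polarization basis gives a fractional moment bound on photon positions. Rellich's criterion then gives compactness.

The method was extended to dressed Hamiltonians at nonzero momentum in [HS2]. The simplest version I know is that of Hasler, Hinrichs and Siebert [HHS], written for the Nelson model. Following Matte and Hiroshima–Matte, it replaces part 3 by a Fréchet–Kolmogorov–Riesz criterion in Fock space. It still relies on the existence theory for ground states of the massive model.

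### What is new

The proof below needs none of these three parts.

* **The massive model is never shown to have a ground state.** Any approximate eigenvector with error at most $m^2$ will do, and such vectors exist because $E_m(0)$ lies in the spectrum.
* **There is no perturbation theory.** Evaluated at the momenta $-k\pm\sqrt{2\omega_m(k)}\,\varepsilon(k)$, hypothesis (1) gives the infrared bound by Cauchy–Schwarz.
* **There are no derivative bounds or compactness criteria.** Replacing one resolvent by a step function of $k$ produces a finite-rank projection that captures at least half of each approximate eigenvector. No regularity of $\rho$ or $\varepsilon$ is used.

Only textbook facts about Fock space and self-adjoint operators are assumed. The one domain statement we need is proved in Section 4.

The method also gives a stronger statement, which to my knowledge is new.

**Theorem 2.** *For every $e\in\mathbb R$ and $s\in\{0,\frac12\}$, the function $E_0(\cdot)$ attains its minimum, and $H_0(\xi_0)$ has a ground state at every global minimum point $\xi_0$. In particular, it suffices to assume (1) for $m=0$.*

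Theorem 2 is proved in Section 5 and is not used for Theorem 1. It does not decide whether $0$ is a minimum point when $s=\frac12$.

Several ingredients are borrowed. The photon mass and the pull-through formula are classical tools for this problem [Fr, GLL]. Showing that a weak limit is nonzero by testing against a compact operator goes back to [BFS, Gé], and inequality (12) below is of the kind used by Gérard [Gé]. Futakuchi [Fu] also uses the energy inequality along a family of shifted momenta, to compare resolvents, but takes the existence of the ground state from [HS1].

## 2. Preliminaries

Let $\mathcal D\subset\mathcal H$ consist of the vectors with finitely many nonzero $n$-photon components, each of bounded support. It is invariant under $v_j$, $B_j$ and $d\Gamma(\omega_m)$.

The standard bound $\|a(h)\varphi\|\le\||k|^{-1/2}h\|\,\|d\Gamma(\omega_0)^{1/2}\varphi\|$ gives $\pm2eS\cdot B\le d\Gamma(\omega_0)+C$. Hence, as forms on $\mathcal D$,
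$$
(\xi+v)^2+d\Gamma(\omega_m)\le 2H_m(\xi)+C, \tag{2}
$$
with $C$ independent of $m$ and $\xi$.

**Lemma 3.** *For all $m\ge0$ and $\xi\in\mathbb R^3$, the operator $H_m(\xi)$ is essentially self-adjoint on $\mathcal D$.*

This is known, and Section 4 contains a direct proof. We write $H_m(\xi)$ for the closure. As the only self-adjoint extension, it is the operator considered in [HS1].

For $\varphi\in\mathcal D$, define
$$
(a(k)\varphi)_n(k_1,\dots,k_n)=\sqrt{n+1}\,\varphi_{n+1}(k,k_1,\dots,k_n).
$$
Then $a(k)\varphi\in\mathcal D$ for almost every $k$. We regard $a\varphi:k\mapsto a(k)\varphi$ as an element of $L^2(dk;\mathcal H)=\mathfrak h\otimes\mathcal H$, whose norm we write $\|\cdot\|_2$. Directly from the definition, for every orthogonal projection $q$ in $\mathfrak h$,
$$
\langle\varphi,d\Gamma(q)\varphi\rangle=\|(q\otimes1)a\varphi\|_2^2,\qquad
\int\|(N+1)^{-1/2}a(k)\varphi\|^2\,dk\le\|\varphi\|^2. \tag{3}
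$$

## 3. Proof of Theorem 1

Let $0<m<\min(1,m_0)$. Constants $C$ do not depend on $m$ or $k$. Write $E_m=E_m(0)$, $\omega=\omega_m$, and
$$
K(\xi)=H_m(\xi)-E_m,\qquad L(k)=K(-k)+\omega(k),\qquad R(k)=L(k)^{-1}.
$$
Hypothesis (1) says that $K(\xi)\ge0$ for all $\xi$. In particular $L(k)\ge\omega(k)>0$, and $L(k)\mathcal D$ is dense by Lemma 3. Expanding the square gives, on $\mathcal D$,
$$
K(\xi+\eta)=K(\xi)+\eta\cdot(\xi+v)+\tfrac12\eta^2. \tag{4}
$$

### Step 1. Approximate eigenvectors

Since $0\in\operatorname{spec}K(0)$ and $\mathcal D$ is a core, we can choose $\psi=\psi_m\in\mathcal D$ with
$$
\|\psi\|=1,\qquad\|K(0)\psi\|\le m^2. \tag{5}
$$
On the common core $\mathcal D$ we have $H_0(0)\le H_m(0)\le H_0(0)+mN$. Thus $E_m\to E_0$ as $m\to0$, and
$$
\|(H_0(0)-E_0)^{1/2}\psi_m\|^2\le E_m-E_0+m^2\longrightarrow0.
$$
Choose a sequence $m\to0$ along which $\psi_m$ converges weakly. The limit is orthogonal to the range of $(H_0(0)-E_0)^{1/2}$, so it lies in $\ker(H_0(0)-E_0)$.

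It remains to show that the limit is nonzero. For this it suffices to find a finite-rank projection $\Pi$, independent of $m$, such that
$$
\langle\psi_m,\Pi\psi_m\rangle\ge\tfrac12\qquad\text{for all small }m. \tag{6}
$$

### Step 2. Two routine resolvent bounds

Let $\varphi\in\mathcal D$. By (2), together with $mN\le d\Gamma(\omega)$ and $L(k)\ge\omega(k)$,
$$
\sum_j\|(v_j-k_j)\varphi\|^2+m\|(N+1)^{1/2}\varphi\|^2
\le\langle\varphi,(2L(k)+C)\varphi\rangle
\le C\big(1+\omega(k)^{-2}\big)\|L(k)\varphi\|^2.
$$
Since $\omega\ge m$, the bound on the second term gives
$$
\|(N+1)^{1/2}R(k)\|^2\le Cm^{-3}. \tag{7}
$$
Next, by (4),
$$
\big(R(k)-R(k')\big)L(k)\varphi
=R(k')\Big[(k-k')\cdot(v-k)+\tfrac12|k-k'|^2+\omega(k')-\omega(k)\Big]\varphi.
$$
We have $\omega(k)\ge|k|$ and $|\omega(k')-\omega(k)|\le|k-k'|$. The bound on $(v_j-k_j)\varphi$ therefore gives, for each $\kappa>0$,
$$
\|R(k)-R(k')\|\le C_\kappa|k-k'|\qquad\text{for }\kappa\le|k|,|k'|\le\Lambda, \tag{8}
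$$
with $C_\kappa$ independent of $m$.

### Step 3. The pull-through formula with an error term

On $\mathcal D$, for almost every $k$,
$$
a(k)v=(v-k)a(k)+ef(k),\qquad a(k)B=Ba(k)+g(k),
$$
$$
a(k)\,d\Gamma(\omega)=\big(d\Gamma(\omega)+\omega(k)\big)a(k).
$$
Since $k\cdot f(k)=0$, it follows that
$$
a(k)K(0)\psi=L(k)a(k)\psi+e\big(f(k)\cdot v+g(k)\cdot S\big)\psi.
$$
Applying $R(k)$, we obtain
$$
a(k)\psi=F(k)+R(k)a(k)K(0)\psi,\qquad
F(k):=-eR(k)\big(f(k)\cdot v+g(k)\cdot S\big)\psi.
$$
The error term is small. By the adjoint of (7), followed by (3) and (5),
$$
\|a\psi-F\|_2^2\le Cm^{-3}\int\|(N+1)^{-1/2}a(k)K(0)\psi\|^2\,dk\le Cm^{-3}\|K(0)\psi\|^2\le Cm. \tag{9}
$$

### Step 4. The infrared bound

Fix $k$ with $0<|k|\le\Lambda$, and abbreviate $\omega=\omega(k)$, $\varepsilon=\varepsilon(k)$, $L=L(k)$. By (1), (4) and $\varepsilon\cdot k=0$,
$$
0\le K\big(-k\pm\sqrt{2\omega}\,\varepsilon\big)=L\pm\sqrt{2\omega}\;\varepsilon\cdot v.
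$$
So the Hermitian form of $\sqrt{2\omega}\,\varepsilon\cdot v$ has norm at most one with respect to the inner product $\langle\cdot,L\,\cdot\rangle$ on $\mathcal D$. That is,
$$
2\omega\,|\langle\varphi,\varepsilon\cdot v\,\psi\rangle|^2\le\langle\varphi,L\varphi\rangle\,\langle\psi,L\psi\rangle\qquad(\varphi\in\mathcal D). \tag{10}
$$
The first factor on the right is at most $\omega^{-1}\|L\varphi\|^2$. For the second, use
$$
K(-k)\le K(-k)+K(k)=2K(0)+k^2,
$$
which gives $\langle\psi,L\psi\rangle\le2m^2+k^2+\omega\le C\omega$.

Now $\langle\varphi,\varepsilon\cdot v\,\psi\rangle=\langle L\varphi,R(k)\,\varepsilon\cdot v\,\psi\rangle$, and $L\mathcal D$ is dense. Hence (10) yields
$$
\|R(k)\,\varepsilon\cdot v\,\psi\|^2\le C/\omega\le C/|k|.
$$
The spin term satisfies $\|R(k)\,g(k)\cdot S\psi\|\le C|g(k)|/|k|\le C|k|^{-1/2}$. Therefore
$$
\|F(k)\|\le C|k|^{-1}\,1_{\{|k|\le\Lambda\}}. \tag{11}
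$$
The right side is square integrable and independent of $m$.

### Step 5. The finite-rank projection

Partition the shell $\kappa\le|k|\le\Lambda$ into finitely many Borel sets $X_i$ of diameter at most $\delta$, and pick points $p_i\in X_i$. Define
$$
\widetilde F(k)=-eR(p_i)\big(f(k)\cdot v+g(k)\cdot S\big)\psi\quad\text{for }k\in X_i,
$$
and $\widetilde F=0$ off the shell. By (2) and (5), $\|v_j\psi\|\le C$. So (8) gives
$$
\|F-\widetilde F\|_2^2\le\int_{|k|<\kappa}\|F(k)\|^2\,dk+C\,C_\kappa^2\,\delta^2\int\big(|f|^2+|g|^2\big)\,dk.
$$
Using (11), choose first $\kappa$ and then $\delta$, both independent of $m$, so that $\|F-\widetilde F\|_2\le\frac14$.

Let $V\subset\mathfrak h$ be the span of the finitely many functions $1_{X_i}f_j$ and $1_{X_i}g_j$, and let $q$ be the orthogonal projection onto $V^\perp$. The space $V$ does not depend on $m$, and $\widetilde F\in V\otimes\mathcal H$. By (3) and (9), for all small $m$,
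$$
\langle\psi,d\Gamma(q)\psi\rangle=\|(q\otimes1)(a\psi-\widetilde F)\|_2^2\le\big(C\sqrt m+\tfrac14\big)^2\le\tfrac14.
$$
By (3), (9) and (11), there is also an integer $n\ge1$, independent of $m$, with
$$
\langle\psi,N\psi\rangle=\|a\psi\|_2^2\le n/4.
$$

Let $\Pi$ project onto the states with at most $n$ photons, all of them in $V$. It has finite rank. The operators $d\Gamma(q)$ and $N$ commute and have spectrum in $\{0,1,2,\dots\}$, and $\Pi$ is their joint spectral projection for $\{d\Gamma(q)=0,\ N\le n\}$. Hence
$$
1-\Pi\le d\Gamma(q)+N/n. \tag{12}
$$
Taking the expectation in $\psi$ gives (6). This proves Theorem 1. ∎

## 4. Proof of Lemma 3

We use a discrete version of Wienholtz's cutoff argument [W]. In this section constants may depend on $m$ and $\xi$. By (2), we can choose $c$ so that $T=H_m(\xi)+c\ge1$ on $\mathcal D$. A strictly positive symmetric operator with dense range is essentially self-adjoint [RS, Theorem X.26], so it suffices to show that $T\mathcal D$ is dense.

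Let $M=d\Gamma(1+|k|)$, $b=2(1+\Lambda)$, and $Q_j=1_{[jb,(j+1)b)}(M)$ for $j\ge0$. Then $\mathcal D$ is the linear span of the ranges of the $Q_j$. The operator $d\Gamma(\omega_m)$ and the components of $\xi+v$ and $B$ change $M$ by at most $b/2$. Each has norm at most $C(r+1)$ on the subspace $M\le r$. Therefore
$$
Q_iTQ_j=0\quad\text{for }|i-j|>1,\qquad\|TQ_j\|\le C(j+1)^2.
$$

Let $w\perp T\mathcal D$. Put $w_j=Q_jw$, $t_j=\operatorname{Re}\langle w_j,Tw_{j+1}\rangle$ and $t_{-1}=0$. From $\langle w,Tw_j\rangle=0$ we get $\langle w_j,Tw_j\rangle=-t_{j-1}-t_j$.

For $n\ge1$, let $c_j=1$ for $j\le n$, $c_j=2-j/n$ for $n\le j\le2n$, and $c_j=0$ for $j\ge2n$. Then $\varphi=\sum_jc_jw_j$ lies in $\mathcal D$, and
$$
\sum_{j\le n}\|w_j\|^2\le\langle\varphi,T\varphi\rangle=-\sum_j(c_{j+1}-c_j)^2\,t_j\le C\sum_{j\ge n}\|w_j\|^2.
$$
Letting $n\to\infty$ gives $w=0$. ∎

## 5. Supplement: proof of Theorem 2

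**The minimum is attained.** The function $E_0(\xi)-\frac12\xi^2$ is finite and is an infimum of affine functions. It is therefore concave, hence continuous. Moreover,
$$
\pm\xi_j=\pm\big((\xi+v)_j+(P_f)_j-eA_j\big)\le C\big((\xi+v)^2+d\Gamma(\omega_0)+1\big)
$$
on $\mathcal D$. By (2), $E_0(\xi)\to\infty$ as $|\xi|\to\infty$, so a minimum point exists.

Let $\xi_0$ be any minimum point. Replacing $v$ by $v+\xi_0$ preserves (2), (4) and the commutation relations of Step 3, so we may assume $\xi_0=0$. We keep the notation of Section 3. Step 1 did not use (1). With $d=d_m=E_m-E_0$, we now know only that
$$
K(0)\ge0,\qquad K(\xi)\ge-d,\qquad 0\le d_m\to0.
$$
Take $m$ so small that $d\le\frac18$.

**Steps 2 and 3 remain valid.** We claim that $K(\xi)\ge-|\xi|/2$. This is clear for $|\xi|\ge\frac12$. Otherwise write $\xi=\theta\eta$ with $|\eta|=\frac12$ and $0\le\theta<1$. By (4),
$$
K(\xi)=(1-\theta)K(0)+\theta K(\eta)-\tfrac18\theta(1-\theta)\ge-\theta/4=-|\xi|/2.
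$$
Thus $L(k)\ge\omega(k)/2$, and (7)–(9) hold with different constants.

**Step 4 acquires an extra term.** With $t=\sqrt{2(\omega+d)}$,
$$
0\le K(-k\pm t\varepsilon)+d=L+2d\pm t\,\varepsilon\cdot v.
$$
So (10) holds with $t^2$ in place of $2\omega$ and $L+2d$ in place of $L$. Using $L\ge\omega/2$ and $K(-k)\le2K(0)+k^2+d$, we bound the two factors by
$$
\langle\varphi,(L+2d)\varphi\rangle\le C\,\frac{\omega+d}{\omega^2}\,\|L\varphi\|^2,\qquad
\langle\psi,(L+2d)\psi\rangle\le C(\omega+d).
$$
Hence $\|R(k)\,\varepsilon\cdot v\,\psi\|^2\le C(\omega+d)/\omega^2$. Since $\omega\ge|k|$ and $\omega^2\ge m^{1/2}|k|^{3/2}$, we obtain
$$
\|F(k)\|^2\le C\big(1+d_m\,m^{-1/2}\big)\,|k|^{-5/2}\,1_{\{|k|\le\Lambda\}}. \tag{13}
$$

**The extra term is bounded.** By (9), (13) and $d_m\le\frac18$, we have $\langle\psi_m,N\psi_m\rangle\le Cm^{-1/2}$. Using $\psi_m$ as a trial vector for $H_{2m}(0)\le H_m(0)+mN$ gives
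$$
E_{2m}-E_m\le m^2+m\langle\psi_m,N\psi_m\rangle\le Cm^{1/2}.
$$
Summing this over the masses $m/2,m/4,\dots$ gives $d_m\le Cm^{1/2}$.

Thus (13) bounds $\|F(k)\|$ by a square-integrable function independent of $m$. This is all that Step 5 requires of (11), so (6) holds and $H_0(\xi_0)$ has a ground state. ∎
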